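\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\usepackage{fullpage}

\title{Regularity of the pressure field in the Br\"odinger problem\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\Bro}{\mathsf{Br\ddot{o}}}
\newcommand{\MBro}{\mathsf{MBr\ddot{o}}}
\newcommand{\PBro}{\mathsf{PBr\ddot{o}}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent\textbf{\underline{Step #1}: #2.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\osc}{osc}

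\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Pb}[Thm]{Problem}

\begin{document}
\maketitle

\begin{abstract}
The Br\"odinger problem is the entropic version of Brenier's least action principle for incompressible fluids. Baradat \cite{bar20} constructed its pressure as a distribution. We prove that in every dimension, at every level of noise and for arbitrary data, the solution of the multiphase problem with finitely many phases and its pressure are $C^\infty$ at intermediate times. The pressure is also $C^\infty$ when the endpoint condition is imposed through a bounded cost, and hence for a dense set of couplings. For every coupling of finite entropy, we show that the pressure belongs to $L^2_{\rm loc}BV$ and that the bridges of the solution solve the Schr\"odinger problem in this potential, as predicted in \cite{bar20}.
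\end{abstract}

\section*{Introduction}

\paragraph{Motivations.} Brenier's relaxed least action principle \cite{bre89} represents an incompressible fluid by a probability measure on paths, with uniform time marginals and a given law for the endpoints. If the kinetic action is replaced by the entropy relative to the Brownian motion, one obtains the Br\"odinger problem of Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{aclz}. It underlies the computations of Benamou, Carlier and Nenna \cite{bcn}, and it $\Gamma$-converges to Brenier's problem when the noise vanishes \cite{bm}. Both problems have a multiphase version \cite{bre97,bar20}, in which several fluids share the available volume.

\paragraph{The pressure field.} In all these models, the motion is driven by the Lagrange multiplier of the incompressibility constraint, called the pressure. Without noise, Ambrosio and Figalli \cite{af08}, improving on Brenier \cite{bre99}, showed that it belongs to $L^2_{\rm loc}BV$, and they deduced a least action principle for the individual trajectories \cite{af09}.

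With noise, the pressure was obtained by Baradat \cite{bar20} as a distribution. We are not aware of a published result showing that it is a function, in any dimension. The description of the dynamics given in \cite{aclz}, and its extensions \cite{gh,hh}, are conditional on a regularity assumption. Baradat and L\'eonard \cite{bl} establish the expected form of the solution when incompressibility is required at finitely many times only. The last section of \cite{bar20} predicts that the bridges of the solution solve a Schr\"odinger problem in the potential $p$, and derives formally the equations of each phase. In the related setting of stationary second order mean field games with several populations and a density constraint, the pressure is obtained as a measure in \cite{ms}.

The purpose of this work is to provide a regularity theory which is valid in all dimensions, with no assumption of smallness or smoothness on the data.

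\paragraph{Statement of the problems.} We work on the torus $\T^d=\R^d/\mathbb{Z}^d$, $d\ge1$. A \emph{flow} is a probability measure on $C^0([0,1];\T^d)$, and $(X_t)$ is the canonical process. A flow is \emph{incompressible} if each $X_t$ has law $\Leb$. Given $\nu>0$, let $R^\nu$ be the stationary Brownian motion of generator $\frac\nu2\Delta$. The relative entropy is denoted by $H(\cdot|\cdot)$.

\begin{Pb}[$\Bro$]
Let $\gamma$ be a probability measure on $\T^d\times\T^d$ with uniform marginals and $H(\gamma|\Leb\otimes\Leb)<+\infty$. Minimize $\nu H(P|R^\nu)$ among the incompressible flows under which $(X_0,X_1)$ has law $\gamma$.
\end{Pb}

\begin{Pb}[$\MBro$, with $J$ phases]
Let $m_1,\dots,m_J>0$ have sum one, and let $\rho^i_0,\rho^i_1$ be probability densities such that $\sum m_i\rho^i_0=\sum m_i\rho^i_1=1$. Minimize
\[
\sum_{i=1}^J m_i\,\mathcal H_\nu(\rho^i,c^i),\qquad \mathcal H_\nu(\rho,c):=\frac12\iint\Big(|c|^2+\Big|\frac\nu2\nabla\log\rho\Big|^2\Big)\rho\D x\D t,
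\]
among the solutions of $\partial_t\rho^i+\Div(\rho^ic^i)=0$ joining $\rho^i_0$ to $\rho^i_1$ and such that $\sum m_i\rho^i=1$ at all times.
\end{Pb}

Each problem has a unique solution \cite{aclz,bm}. By \cite{bar20}, each has a unique \emph{pressure}, that is, a unique $p\in\mathcal D'((0,1)\times\T^d)$ of zero spatial mean with the following property. For every test function $\varphi$ of zero spatial mean, every competitor which satisfies the endpoint conditions and has total density $1+\varphi$ instead of $1$ verifies
\begin{equation}\label{eq.pressure}
\text{cost of the competitor}\ \ge\ \text{cost of the solution}+\cg p,\varphi\cd .
\end{equation}

We also consider the variant in which the endpoint condition is penalized. This is how deterministic final configurations $S$ are handled in \cite{bcn}, with $W(x,y)$ proportional to $\operatorname{dist}(y,S(x))^2$.

\begin{Pb}[$\PBro$]
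Let $W$ be a bounded Borel function on $\T^d\times\T^d$. Minimize $\nu H(P|R^\nu)+\E_P[W(X_0,X_1)]$ among all incompressible flows.
\end{Pb}

The solution of $\PBro$ exists and is unique. It solves $\Bro$ for its own endpoint law, which we call $\gamma_W$.

\paragraph{Statement of the main results.} The first theorem settles the interior regularity of the problem with finitely many phases.

\begin{Thm}\label{thm.M}
For every $d\ge1$, every $\nu>0$ and all data, the solution $(\rho^i,c^i)_{i\le J}$ of $\MBro$ and its pressure are of class $C^\infty$ on $(0,1)\times\T^d$, and the densities are positive there. With $w^i:=\frac\nu2\nabla\log\rho^i$, each phase is a classical solution of
\begin{equation}\label{eq.phase}
\partial_tc^i+(c^i\cdot\nabla)c^i+(w^i\cdot\nabla)w^i+\frac\nu2\Delta w^i=-\nabla p .
\end{equation}
For all $n$ and $\eps>0$, the norms of $p$, $\log\rho^i$ and $c^i$ in $C^n([\eps,1-\eps]\times\T^d)$ are bounded in terms of $d,\nu,\min_i m_i,n,\eps$ only.
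\end{Thm}

For instance, the phases may be pure at times $0$ and $1$, occupying the cells of two measurable partitions with the same volumes.

\begin{Thm}\label{thm.P}
For every $d\ge1$, every $\nu>0$ and every bounded Borel $W$, the pressure associated with $\gamma_W$ is of class $C^\infty$ on $(0,1)\times\T^d$. Its norm in $C^n([\eps,1-\eps]\times\T^d)$ is bounded in terms of $d,\nu,\sup|W|,n,\eps$ only. Every solution of $\Bro$ is a limit in total variation of solutions of $\PBro$, so the couplings with a smooth pressure are dense in total variation.
\end{Thm}

The third theorem concerns all couplings. Let $P^{x,y}:=P(\cdot\,|X_0=x,X_1=y)$, and let the index $\eps$ denote the restriction of a flow to the times $[\eps,1-\eps]$.

\begin{Thm}\label{thm.B}
Let $d\ge1$, $\nu>0$, and let $P$ be the solution of $\Bro$ for any $\gamma$ of finite entropy. Its pressure belongs to $L^2_{\rm loc}((0,1);BV(\T^d))$, and for all $\eps\in(0,1/2)$:
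\begin{enumerate}
\item[(i)] there is a real-valued Borel function $\eta_\eps$ such that, $R^\nu_\eps$-almost surely,
\[
\frac{\D P_\eps}{\D R^\nu_\eps}=\exp\Big(\eta_\eps(X_\eps,X_{1-\eps})+\frac1\nu\int_\eps^{1-\eps}p(t,X_t)\D t\Big);
\]
\item[(ii)] for $\gamma$-almost all $(x,y)$, the same formula holds for $P^{x,y}_\eps$, with $\eta_\eps$ replaced by a sum $a(X_\eps)+b(X_{1-\eps})$;
\item[(iii)] for $\gamma$-almost all $(x,y)$, $P^{x,y}_\eps$ is the unique minimizer of $\nu H(Q|R^\nu_\eps)-\E_Q\int_\eps^{1-\eps}p(t,X_t)\D t$ among the laws $Q$ of finite entropy which share its marginals at times $\eps$ and $1-\eps$ and satisfy $\E_Q\int_\eps^{1-\eps}|p(t,X_t)|\D t<+\infty$.
\end{enumerate}
\end{Thm}

Point (iii) is the prediction of \cite[Section 5]{bar20}. We do not prove that the pressure is smooth for \emph{every} $\gamma$; see Section~\ref{sec.open}.

\paragraph{The method.} Formally, each phase is a product $f_ig_i$ of a forward and a backward solution of the heat equation in the potential $p$. The ratios $f_j/f_1$ and $g_j/g_1$ solve drift-diffusion equations in which $p$ no longer appears, and incompressibility expresses the drift as a singular integral of their gradients. The proof has two main parts.

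First, we show that \emph{bounded} solutions of this system are smooth. The drift is a priori only in $L^2$. However, it enters the energy inequality linearly, while it is controlled by the square root of the energy, and this yields a scale-invariant bound in suitable moving frames. We then adapt the method of Moser \cite{moser}. The use of moving frames is borrowed from Caffarelli and Vasseur \cite{cv}. H\"older estimates for critical divergence-free drifts can be found in \cite{nu,sssz}. Here the drift is not divergence-free: it only transports a bounded density with no continuity in time.

Second, for finitely many phases, we show that the ratios \emph{are} bounded, whatever the data. All the moments of their logarithms are controlled by a monotone test function. An entropy estimate then shows that no diffusion attached to the potential $p$ can remain in a small set, which turns these moments into a uniform bound.

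\paragraph{Outline of the paper.} Section~\ref{sec.prelim} gathers known tools. The forward-backward system is studied in Section~\ref{sec.system} and applied to $\PBro$ in Section~\ref{sec.P}. In Section~\ref{sec.link}, we approximate $\Bro$ and $\MBro$ by penalized problems, which completes the proof of Theorem~\ref{thm.P}. Theorems~\ref{thm.M} and~\ref{thm.B} follow from a priori estimates on these smooth approximations, proved in Sections~\ref{sec.M} and~\ref{sec.B}.

\section{Notations and preliminary results}\label{sec.prelim}

\subsection{Normalization}
We change $t$ into $\nu t$. From now on, the diffusivity is $1$ and the time interval is $[0,T]$ with $T=\nu$. The original pressure and velocities are $\nu^2p(\nu t,x)$ and $\nu c^i(\nu t,x)$. We write $R$ for the stationary Brownian motion and $H(P):=H(P|R)$. Constants may depend on $d$ and $T$ without mention. Given a smooth $p$, we call \emph{forward} and \emph{backward solutions} the positive smooth solutions of
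\[
\partial_tf=\tfrac12\Delta f+pf\qquad\text{and}\qquad-\partial_tg=\tfrac12\Delta g+pg .
\]
Their product $\sigma=fg$ satisfies
\begin{equation}\label{eq.FP}
\partial_t\sigma+\Div(\sigma\nabla\log g)=\tfrac12\Delta\sigma,\qquad -\partial_t\sigma+\Div(\sigma\nabla\log f)=\tfrac12\Delta\sigma .
\end{equation}

\subsection{Flows of finite entropy}
The relative entropy is strictly convex and narrowly lower semi-continuous, and has compact sublevels. We also use the following facts.
\begin{enumerate}
\item[(F1)] (Girsanov, see \cite{leo}.) If $H(Q)<+\infty$, then under $Q$ the process $X$ is a Brownian motion with a square integrable adapted drift $\beta_t$. If $Q'$ is the law of a diffusion with a smooth bounded drift $b$, then $\frac12\E_Q\int|\beta_t-b(t,X_t)|^2\D t\le H(Q|Q')$.
\item[(F2)] (F\"ollmer \cite{fol}.) If the drifts of such a $Q$ and of its time reversal are $b^+(t,X_t)$ and $b^-(t,X_t)$, both written in the original time variable, then the density $\rho$ of $Q$ satisfies $\nabla\log\rho=b^++b^-$.
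\item[(F3)] (\cite[Sections 1.3 and 3]{bar20}.) Let $\rho$ be a curve of densities whose endpoints have finite entropy. The infimum of $H(P)$ over the flows with marginals $\rho$ equals $\frac12H(\rho_0|\Leb)+\frac12H(\rho_T|\Leb)+\inf_c\mathcal H_1(\rho,c)$, the last infimum being taken under the continuity equation.
\item[(F4)] (Csisz\'ar \cite{csi}.) If $P$ minimizes $H$ on a convex set, every element of this set with finite entropy is absolutely continuous with respect to $P$.
\end{enumerate}

\subsection{Elementary tools}
\begin{Lem}\label{lem.elem}
\emph{(a)} If $S\in C^1(a,b)$ and $S^2\le KS'$, then $|S(t)|\le K/\min(t-a,b-t)$.

\emph{(b)} If $E\ge0$ is bounded on $[a,b]$ and $E(s)\le\frac12E(s')+K(s'-s)^{-\beta}$ whenever $a\le s<s'\le b$, then $E(a)\le C_\beta K(b-a)^{-\beta}$.
\end{Lem}
For (a), integrate $(-1/S)'\ge1/K$ on $(t,b)$ if $S(t)>0$, and on $(a,t)$ if $S(t)<0$. Point (b) is \cite[Chapter V, Lemma 3.1]{gia}.

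Finally, consider the functions $v\in L^\infty\cap L^2_tH^1_x$ such that $\partial_tv\in L^2_tH^{-1}_x+L^1$. They obey the usual product and chain rules, where $v\Div G$ means $\Div(vG)-G\cdot\nabla v$. Indeed, their space-time mollifications converge in $L^2_tH^1_x$ and boundedly almost everywhere, which is enough to pass to the limit in each term. This justifies the computations of the next section.

\section{Regularity for a forward-backward system}\label{sec.system}

\subsection{Statement of the result and basic estimates}
\begin{Def}
Let $I\subset(0,T)$ be an open interval and $\Lambda\ge1$. A \emph{$\Lambda$-solution} on $I$ consists of a scalar $\rho$, a spatial gradient $u$, and two $\ell^2$-valued functions $h,k$ on $I\times\T^d$ with the following properties. We have $\Lambda^{-1}\le\rho\le\Lambda$ and $|h|,|k|\le\Lambda$; the fields $u,\nabla h,\nabla k$ are locally square integrable; and with $w:=\frac12\nabla\log\rho$,
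\begin{equation}\label{eq.system}
\left\{\begin{aligned}
\partial_th&=\tfrac12\Delta h+(w-u)\cdot\nabla h, &\qquad \partial_t\rho+\Div(\rho u)&=0,\\
-\partial_tk&=\tfrac12\Delta k+(w+u)\cdot\nabla k, & \rho\,\cg h,k\cd&=1 .
\end{aligned}\right.
\end{equation}
\end{Def}

\begin{Thm}\label{thm.system}
Every $\Lambda$-solution is of class $C^\infty$. On the set of times at distance at least $\eps$ from $\partial I$, its $C^n$ norm is bounded in terms of $d,T,\Lambda,\eps,n$.
\end{Thm}

Set $e:=|\nabla h|^2+|\nabla k|^2$. The last equation gives $|w|\le C\sqrt e$. Let $v$ be a bounded scalar solution of the equation for $h$, such as $\cg h,a\cd$ with $a\in\ell^2$. For smooth $\Phi$,
\begin{equation}\label{eq.renorm}
\partial_t\big(\rho\Phi(v)\big)+\Div\big(\rho\Phi(v)u\big)=\tfrac12\Div\big(\rho\nabla\Phi(v)\big)-\tfrac12\rho\,\Phi''(v)|\nabla v|^2 .
\end{equation}
The same holds for $k$, with the opposite sign on the right-hand side. Take $\Phi$ quadratic, sum over the coordinates, and test with the square of a spatial cut-off. We find that if $h$ and $k$ stay within distance $\omega$ of two constant vectors on $I'\times B_{2r}$, then
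\begin{equation}\label{eq.energy}
\int_{I'}\int_{B_r}e\le C\omega^2\Big(r^d+|I'|r^{d-2}+\frac1r\int_{I'}\int_{B_{2r}}|u|\Big).
\end{equation}
Without a cut-off, we get $\int_I\int_{\T^d}e\le C$.

Next, computing $\partial_t(\rho\cg h,k\cd)+\Div(\rho\cg h,k\cd u)$ in two ways, we obtain
\begin{equation}\label{eq.div}
\Div u=\Div F,\qquad F:=\tfrac12\rho\big(\cg\nabla h,k\cd-\cg h,\nabla k\cd\big),\qquad |F|\le C\sqrt e .
\end{equation}
So $u=\nabla\Delta^{-1}\Div F$ and $\int_I\int_{\T^d}|u|^2\le C$. On a ball $B$, let $u_2$ be the gradient of the solution in $H^1_0(B)$ of the Poisson equation with source $\Div F$. Then $u-u_2$ is curl-free and divergence-free, so that at almost every time
\begin{equation}\label{eq.split}
u=u_1+u_2\ \text{ on }B,\qquad u_1\text{ harmonic},\qquad\int_B|u_2|^2\le C\int_Be .
\end{equation}
All these constants depend only on $d$ and $\Lambda$.

We view the unknowns as functions on $I\times\R^d$. The system \eqref{eq.system} and the condition $\operatorname{curl}u=0$, and hence \eqref{eq.renorm}, \eqref{eq.energy} and \eqref{eq.split}, are preserved by three transformations: parabolic dilations; time reversal, which exchanges $h$ and $k$ and changes the sign of $u$; and changes of frame. A change of frame along an $H^1$ curve $\xi$ consists in evaluating all the unknowns at $(t,x+\xi(t))$ and subtracting $\xi'(t)$ from $u$.

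\subsection{A scale-invariant bound on the drift}
For a constant $A\ge1$ to be chosen, and $z=(t,x)$, we use the cylinders
\[
\Cy_r(z):=(t-r^2/A,\,t+r^2/A)\times B_r(x),\qquad \Cy_r:=\Cy_r(0).
\]
Fix $z_0=(t_0,x_0)$ with $t_0$ at distance at least $\eps$ from $\partial I$, and let $r_0:=\min(1/4,\sqrt\eps/2)$.

\begin{Lem}\label{lem.frames}
There are $\kappa\in(0,1/16]$ and $A\ge N\ge1$, depending only on $d,\Lambda,\eps$, and $H^1$ curves $\xi_n$ with $\xi_0\equiv x_0$ and $\xi_n(t_0)=x_0$, such that, with $r_n:=\kappa^nr_0$ and $I_n:=\{|t-t_0|<r_n^2/A\}$,
\[
\int_{I_n}\int_{B_{r_n}(\xi_n(t))}|u-\xi_n'|^2\le Nr_n^d,\qquad\int_{I_{n+1}}|\xi_{n+1}'-\xi_n'|^2\le A .
\]
In particular, $|\xi_{n+1}-\xi_n|\le r_{n+1}$ on $I_{n+1}$.
\end{Lem}
\begin{proof}
In this proof, constants depend only on $d$ and $\Lambda$. The case $n=0$ holds for $N$ large, whatever $A\ge1$. Assume that $\xi_n$ is built. After a change of frame and a dilation, $t_0=0$, $\xi_n=0$, $r_n=1$ and
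\begin{equation}\label{eq.unit}
\int_{\Cy_1}|u|^2\le N .
\end{equation}
As $A\ge N$, we have $\int_{\Cy_1}|u|\le C\sqrt{N/A}\le C$. By \eqref{eq.energy}, the integral of $e$ on $I_n\times B_{1/2}$ is at most $C$, \emph{independently of $N$ and $A$}. Use \eqref{eq.split} on $B_{1/2}$. On $I_n\times B_{1/2}$, we get $\iint|u_2|^2\le C$ and $\iint|u_1|^2\le CN$.

Define $\xi_{n+1}'(t):=u_1(t,0)$. By the mean value property, $\int_{I_n}|\xi_{n+1}'|^2\le C_0N$ with $C_0\ge1$, and we set $A:=C_0N$. The new moving cylinder is then contained in $\Cy_{2\kappa}$. The interior gradient estimate for harmonic functions gives
\[
\kappa^{-d}\int_{\Cy_{2\kappa}}|u-\xi_{n+1}'|^2\le C\kappa^2N+C\kappa^{-d}.
\]
It remains to choose $\kappa$ such that $C\kappa^2\le1/2$, and then $N\ge2C\kappa^{-d}$.
\end{proof}

From now on, $A$ and $N$ are fixed and constants may depend on them. In a given frame, the bound deteriorates very slowly at smaller scales.

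\begin{Lem}\label{lem.morrey}
Assume \eqref{eq.unit}. For all $\delta>0$, $z\in\Cy_{1/2}$ and $r\le1/2$, we have $\int_{\Cy_r(z)}|u|^2\le C_\delta r^{d-\delta}$.
\end{Lem}
\begin{proof}
Let $U(r):=r^{-d}\int_{\Cy_r(z)}|u|^2$. Use \eqref{eq.split} on the ball of radius $r/2$, and then \eqref{eq.energy}. For $\lambda\le1/4$, this gives
\[
U(\lambda r)\le C_1U(r)+C_1\lambda^{-d}\big(1+\sqrt{U(r)}\big)\le2C_1U(r)+C(\lambda),
\]
with $C_1\ge1$ independent of $\lambda$. Choose $\lambda$ such that $2C_1\le\lambda^{-\delta}$, and iterate from $r=1/2$.
\end{proof}

\subsection{Decay of the oscillation}
\begin{Lem}\label{lem.osc}
Assume \eqref{eq.unit}. There is $\delta_0>0$, depending only on $d,\Lambda,A,N$, such that for every $a\in\ell^2$, the function $v=\cg h,a\cd$ satisfies $\osc_{\Cy_{1/8}}v\le(1-\delta_0)\osc_{\Cy_1}v$. The same is true for $k$.
\end{Lem}
\begin{proof}
By time reversal, it suffices to treat $h$. In Steps 1 to 3, $V=\Phi(v)$, where $\Phi\ge1$ is any smooth convex function on the range of $v$ in $\Cy_1$. The constants do not depend on $\Phi$.

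\step1{A one-sided Poincar\'e inequality}
Let $z=(t_z,x_z)\in\Cy_{1/2}$, $r\le1/2$, and $G_r(z):=(\fint_{\Cy_r(z)}|\nabla V|^2)^{1/2}$. Let $\chi$ be a spatial cut-off between $B_{r/2}(x_z)$ and $B:=B_r(x_z)$, and $\overline V(t):=\int\rho V\chi/\int\rho\chi$. Since $\rho$ is bounded above and below, the Poincar\'e inequality gives
\begin{equation}\label{eq.poinc}
\|V(t)-\overline V(t)\|_{L^2(B)}\le Cr\|\nabla V(t)\|_{L^2(B)} .
\end{equation}
By \eqref{eq.renorm} and the continuity equation, $\overline V$ is absolutely continuous and
\[
\overline V'\int\rho\chi\le\int\rho(V-\overline V)\,u\cdot\nabla\chi-\frac12\int\rho\nabla V\cdot\nabla\chi\le C\big(\|u\|_{L^2(B)}+r^{d/2-1}\big)\|\nabla V\|_{L^2(B)} .
\]
We integrate in time and use Lemma~\ref{lem.morrey} with $\delta=1/2$. For $s<t$ in the time interval of $\Cy_r(z)$,
\begin{equation}\label{eq.onesided}
\overline V(t)\le\overline V(s)+Cr^{3/4}G_r(z).
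\end{equation}
Let $D_r(z):=(t_z-r^2/A,\,t_z-r^2/(4A))\times B_r(x_z)$. This set is earlier than $D_{r/2}(z)$. So by \eqref{eq.poinc} and \eqref{eq.onesided}, the mean of $V$ on $D_{r/2}(z)$ exceeds its mean on $D_r(z)$ by at most $Cr^{3/4}G_r(z)$. Summing over dyadic scales, we get at each parabolic Lebesgue point
\begin{equation}\label{eq.pointwise}
V(z)\le C\Big(\fint_{\Cy_r(z)}V^2\Big)^{1/2}+C\sum_{l\ge0}(2^{-l}r)^{3/4}G_{2^{-l}r}(z).
\end{equation}

\step2{Trace and Sobolev inequalities}
Let $1/8\le s<s+r\le1/4$ and $q:=2(d+2)/(d+1)$. For $r'\le r$ and a function $\theta\ge0$, let $\theta_{r'}(z):=\fint_{\Cy_{r'}(z)}\theta$. By Lemma~\ref{lem.morrey}, $|u|_{r'}\le Cr'^{-5/4}$ on $\Cy_{1/2}$. Hence, by Fubini's theorem and by Young's inequality for convolutions,
\[
\int_{\Cy_s}|u|\,\theta_{r'}\le Cr'^{-5/4}\int_{\Cy_{s+r}}\theta,\qquad\|\theta_{r'}\|_{L^{q/2}(\Cy_s)}\le Cr'^{-1}\int_{\Cy_{s+r}}\theta .
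\]
We apply this to $\theta=V^2$ and $\theta=|\nabla V|^2$, and take the norms of \eqref{eq.pointwise} in $L^2(|u|\D z)$ and in $L^q$. The two series converge, because $3/4>5/8$ and $3/4>1/2$. We obtain
\begin{gather}
\int_{\Cy_s}|u|V^2\le Cr^{-5/4}\int_{\Cy_{s+r}}V^2+Cr^{1/4}\int_{\Cy_{s+r}}|\nabla V|^2,\label{eq.trace}\\
\|V\|_{L^q(\Cy_s)}\le Cr^{-1/2}\|V\|_{L^2(\Cy_{s+r})}+C\|\nabla V\|_{L^2(\Cy_{s+r})}.\label{eq.sob}
\end{gather}

\step3{A local maximum principle}
Let $1/8\le s<s'\le1/4$, $\tau:=s'-s$, and $E(s):=\int_{\Cy_s}|\nabla V|^2$. We use \eqref{eq.renorm} for $\Phi^2$, which satisfies $(\Phi^2)''\ge2\Phi'^2$, and test it with the square of a space-time cut-off:
\[
E(s)\le C\tau^{-2}\int_{\Cy_{s'}}V^2+C\tau^{-1}\int_{\Cy_{s+\tau/2}}|u|V^2 .
\]
Now use \eqref{eq.trace} with $r=(c\tau)^4$ and $c$ small. We get $E(s)\le\frac12E(s')+C\tau^{-6}\int_{\Cy_{s'}}V^2$, and Lemma~\ref{lem.elem}(b) removes the term $\frac12E(s')$. By \eqref{eq.sob},
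\[
\|V\|_{L^q(\Cy_s)}\le C(s'-s)^{-3}\|V\|_{L^2(\Cy_{s'})} .
\]
This applies to all the powers $V^{(q/2)^n}$, which are again convex functions of $v$. Iterating along the radii $(1+2^{-n})/8$, we find
\begin{equation}\label{eq.moser}
\sup_{\Cy_{1/8}}V\le C\|V\|_{L^2(\Cy_{1/4})} .
\end{equation}

\step4{Conclusion}
After an affine change of $v$, we may assume that its infimum and supremum on $\Cy_1$ are $0$ and $1$, and that $v\ge1/2$ on at least half of $D_{1/2}(0)$. For $L\ge1$, take
\[
\Phi(v):=1+\log\frac2{v+e^{-L}} .
\]
Then $\Phi''=\Phi'^2$ and $1\le V\le 2+L$. Testing \eqref{eq.renorm} with the square of a cut-off gives $\int_{\Cy_{1/2}}|\nabla V|^2\le CL$. Moreover $V\le3$ on half of $D_{1/2}(0)$, which is earlier than $\Cy_{1/4}$. So \eqref{eq.poinc} and \eqref{eq.onesided}, with $z=0$ and $r=1/2$, give $\|V\|_{L^2(\Cy_{1/4})}\le C\sqrt L$. By \eqref{eq.moser}, $v+e^{-L}\ge e^{-C\sqrt L}$ on $\Cy_{1/8}$. For $L$ large enough, this implies $v\ge e^{-L}=:\delta_0$.
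\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm.system}}
\paragraph{H\"older continuity.} We apply Lemma~\ref{lem.osc} in each of the frames of Lemma~\ref{lem.frames}. As $2\kappa\le1/8$, the oscillations of $h$ and $k$ on the $n$-th moving cylinder are at most $C(1-\delta_0)^n$. Since $\|\xi_n'\|_{L^2(I_n)}\le n\sqrt A$, this cylinder contains $\Cy_{r_n/(n+1)}(z_0)$. The point $z_0$ being arbitrary, $h$ and $k$ are H\"older continuous in the parabolic distance, with some exponent $\alpha\in(0,1)$, on each compact interval of time.

\paragraph{Integrability of the gradients.} Use \eqref{eq.energy} with $\omega=Cr^\alpha$, and Lemma~\ref{lem.morrey} with $\delta=\alpha/2$ in the fixed frame. For small $r$, locally uniformly in $z$,
\[
\int_{\Cy_r(z)}e\le Cr^{d+\alpha},\qquad\text{and hence}\qquad\int_{\Cy_r(z)}(|u|+|w|)\sqrt e\le Cr^{d+\beta},\quad\beta:=\alpha/4 .
\]
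Let $\zeta$ be a cut-off in time. Then $\zeta h$ solves the heat equation with source $S:=\zeta(w-u)\cdot\nabla h+\zeta'h$. Let $\mathcal M$ be the parabolic maximal operator. The gradient of the heat kernel is $O((\sqrt t+|x|)^{-d-1})$. Summing over small dyadic $r$, as in Hedberg's argument \cite{hed}, we get
\[
|\nabla(\zeta h)|\le C+C\sum_rr\min\big(\mathcal M|S|,\,r^{\beta-2}\big)\le C+C(\mathcal M|S|)^{\frac{1-\beta}{2-\beta}},
\]
and likewise for $k$. Suppose that $\nabla h,\nabla k\in L^s_{\rm loc}$ for some $s\ge2$. By \eqref{eq.div} and the Calder\'on--Zygmund theorem, $u,w\in L^s_{\rm loc}$. So $S\in L^{s/2}$, and $\mathcal M|S|$ is in weak $L^{s/2}$. Thus $\nabla h,\nabla k\in L^{s'}_{\rm loc}$ for all $s'<\frac{2-\beta}{2-2\beta}s$. By iteration, they belong to $L^s_{\rm loc}$ for every finite $s$.

\paragraph{Higher derivatives.} Suppose that the spatial derivatives of $h,k$ up to order $n\ge1$ belong to every $L^s_{\rm loc}$. Since $\rho=1/\cg h,k\cd$, the same is true up to order $n-1$ for $w$, $F$, $u$ and $S$. Maximal $L^s$ regularity for the heat equation\footnote{It extends to $\ell^2$-valued functions by the Marcinkiewicz--Zygmund theorem.} gives the order $n+1$. Time derivatives are then obtained inductively from \eqref{eq.system} and \eqref{eq.div}. All the bounds depend only on the announced quantities. \qed

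\section{Smoothness of the pressure in the penalized model $\PBro$}\label{sec.P}
Let $\eta:=-W/\nu$ and $\J(P):=H(P)-\E_P[\eta(X_0,X_T)]$. Up to a constant, $\J$ is the entropy relative to a multiple of $e^\eta R$, so it has a unique incompressible minimizer $P$. Adding a constant to $\eta$, we assume that
\[
Q:=e^{-\eta(X_0,X_T)}P
\]
is a probability measure. The starting observation is that the density $\rho(t,\cdot)$ of $X_t$ under $Q$ lies between $e^{-\sup|\eta|}$ and $e^{\sup|\eta|}$. We complete $\rho$ into a $\Lambda$-solution.

\step1{The drifts of $Q$}
Let $(a_l)$ be smooth functions on $[0,T]\times\T^d$ of zero spatial mean, spanning a dense subspace of the continuous functions of zero spatial mean. The variables $Y_l:=\int_0^Ta_l(t,X_t)\D t$ are bounded and centered under $R$. Hence the convex function $\lambda\in\R^n\mapsto\E_R\exp(\eta+\sum_{l\le n}\lambda_lY_l)$ is coercive, up to directions along which it is constant. A minimizer provides a smooth $p_n$ of zero spatial mean and a flow
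\[
P_n\propto\exp\Big(\eta(X_0,X_T)+\int_0^Tp_n(t,X_t)\D t\Big)R
\]
under which $Y_1,\dots,Y_n$ are centered. For every flow $P'$ of finite entropy,
\begin{equation}\label{eq.pyth}
\J(P')=\J(P_n)+H(P'|P_n)+\E_{P'}\int_0^Tp_n(t,X_t)\D t .
\end{equation}
In particular $\J(P_n)\le\J(P)$. The limit points of $(P_n)$ are incompressible, so $\J(P_n)\to\J(P)$, and $H(P|P_n)\to0$.

Let $Q_n$ be the probability measure proportional to $e^{-\eta}P_n$, and $y:=\D P/\D P_n$. The function $y\log y-y+1$ is nonnegative, so
\[
H(Q|Q_n)\le\int(y\log y-y+1)e^{-\eta}\D P_n\le e^{\sup|\eta|}H(P|P_n)\to0 .
\]
By the Feynman--Kac formula, $Q_n$ is a diffusion with drift $\nabla\psi_n$, where $e^{\psi_n}$ is a backward solution for $p_n$. By (F1) and the lower bound on $\rho$, the sequence $\nabla\psi_n$ converges in $L^2((0,T)\times\T^d)$ to a gradient $b^+$, and the drift of $Q$ is $b^+(t,X_t)$. In the same way, the time reversal of $Q$ has a gradient drift $b^-\in L^2$. Set $u:=(b^+-b^-)/2$ and $w:=\frac12\nabla\log\rho$. By (F2), $b^\pm=w\pm u$, and the Fokker--Planck equation reads $\partial_t\rho+\Div(\rho u)=0$.

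\step2{The Kolmogorov equations}
Extend $\rho$ evenly and $\rho u$ oddly across $t=0$ and $t=T$, and mollify them in space and time into $\rho_\delta$ and $j_\delta$. This preserves the continuity equation and the bounds on $\rho$. Moreover $b_\delta:=(j_\delta+\frac12\nabla\rho_\delta)/\rho_\delta$ converges to $b^+$ in $L^2$. For $\beta\in C^\infty(\T^d)$, solve
\[
-\partial_tk_\delta=\tfrac12\Delta k_\delta+b_\delta\cdot\nabla k_\delta,\qquad k_\delta(T)=\beta .
\]
Then $\min\beta\le k_\delta\le\max\beta$, the integral $\int\rho_\delta k_\delta$ is constant, and $\frac{\mathrm d}{\mathrm dt}\int\rho_\delta k_\delta^2=\int\rho_\delta|\nabla k_\delta|^2$. The adjoint equation for the weight $\rho_\delta$ has the same properties with time reversed. So Nash's argument \cite{nash} bounds the adjoint propagator from $L^1$ to $L^2$, and by duality
\begin{equation}\label{eq.nash}
\|k_\delta(t)\|_{L^\infty}\le C(T-t)^{-d/4}\|\beta\|_{L^2},
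\end{equation}
where $C$ depends only on $d$, $T$ and $\sup|\eta|$. By It\^o's formula under $Q$,
\[
\E_Q\Big|\E_Q[\beta(X_T)|X_{[0,t]}]-k_\delta(t,X_t)\Big|\le C\|b^+-b_\delta\|_{L^2}\|\nabla k_\delta\|_{L^2}\to0 .
\]
Hence $k_\delta$ converges in $C^0_tL^1_x$, and weakly in $L^2_tH^1_x$, to a function $k^\beta$ such that
\begin{equation}\label{eq.markov}
k^\beta(t,X_t)=\E_Q[\beta(X_T)|X_{[0,t]}].
\end{equation}
It satisfies \eqref{eq.nash} and the equation for $k$ in \eqref{eq.system}. Symmetrically, $h^\beta(t,X_t)=\E_Q[\beta(X_0)|X_{[t,T]}]$ defines a solution of the equation for $h$.

\step3{The constraint}
Let $(\beta_l)$ be the real trigonometric orthonormal basis of $L^2(\T^d)$. By \eqref{eq.nash} and linearity, $k:=(k^{\beta_l})_l$ satisfies $|k|\le C(T-t)^{-d/4}$, and likewise $\tilde h:=(h^{\beta_l})_l$ satisfies $|\tilde h|\le Ct^{-d/4}$. Their gradients are locally square integrable, by summing the energy identity \eqref{eq.renorm} over the coordinates.

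By \eqref{eq.markov}, $X_0$ and $X_T$ are independent under $Q$ conditionally on $X_t$. Their conditional laws have $L^2$ densities, with coefficients $\tilde h(t,X_t)$ and $k(t,X_t)$. Write $e^\eta=\sum\mu_{lj}\beta_l\otimes\beta_j$ in $L^2$, and set $h_j:=\sum_l\mu_{lj}\tilde h_l$. As $P=e^\eta Q$ is incompressible,
\[
1=\rho(t,x)\,\E_Q[e^\eta|X_t=x]=\rho\,\cg h,k\cd .
\]
So $(\rho,u,h,k)$ is a $\Lambda$-solution on $(\eps,T-\eps)$, with $\Lambda$ depending only on $d,T,\eps,\sup|\eta|$.

\step4{Conclusion}
By Theorem~\ref{thm.system}, $\rho$ and $b^\pm$ are smooth on $(0,T)\times\T^d$. Write $b^+=\nabla\psi$, choosing the spatial mean of $\psi$ so that
\[
p:=-\partial_t\psi-\tfrac12\Delta\psi-\tfrac12|\nabla\psi|^2
\]
has zero spatial mean. The same formula links $p_n$ and $\psi_n$, and $\nabla\psi_n\to\nabla\psi$ in $L^2$. So $p_n\to p$ in $\mathcal D'$. By \eqref{eq.pyth}, if $\varphi$ is a test function and $P'$ has marginals $1+\varphi$, then
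\begin{equation}\label{eq.softpressure}
\J(P')\ge\J(P)+\cg p,\varphi\cd .
\end{equation}
When $P'$ has endpoint law $\gamma_W$, this is \eqref{eq.pressure}. So the pressure of $\gamma_W$ is the smooth function $p$, with the bounds announced in Theorem~\ref{thm.P}. The statement on approximation is contained in Lemma~\ref{lem.approx} below. \qed

\medskip
We record two consequences of the proof.
\begin{enumerate}
\item[(S1)] If $\alpha,\beta$ are smooth and positive, then $f:=\rho e^{-\psi}h^\alpha$ and $g:=e^\psi k^\beta$ are forward and backward solutions for $p$, and the marginal of $\alpha(X_0)\beta(X_T)Q$ at time $t$ is $fg$. Indeed, $h^\alpha$ and $k^\beta$ solve parabolic equations with smooth coefficients.
\item[(S2)] For $0<s<t<T$, the law of $(X_0,X_{[s,t]},X_T)$ under $P$ has a density of the form
\[
e^{\eta(x,y)}\,K_0(x,\omega_s)\exp\Big(\int_s^tp(\tau,\omega_\tau)\D\tau\Big)K_1(\omega_t,y)
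\]
with respect to $\Leb\otimes R_{[s,t]}\otimes\Leb$. Indeed, $Q\ll R$; under $Q$, the process solves on $[s,t]$ a stochastic differential equation with the smooth drift $\nabla\psi$; and \eqref{eq.markov} holds.
\end{enumerate}

\section{Link between $\PBro$ and the constrained problems}\label{sec.link}
We treat $\Bro$ and $\MBro$ together. A \emph{labelled flow} $\PP$ is the law of a pair $(i,X)$, with $i\in\{1,\dots,J\}$. We set $H(\PP):=H(\PP|m\otimes R)$, and we call $\PP$ incompressible if the law $P$ of $X$ is. With $Z:=(i,X_0,X_T)$, the endpoint conditions take the form
\begin{equation}\label{eq.moments}
\E_{\PP}[\theta_l(Z)]=\bar\theta_l,\qquad l\ge1 .
\end{equation}
For $\Bro$, we take $J=1$, and the $\theta_l$ are the trigonometric monomials in $(x,y)$. For $\MBro$, they are the functions $\mathbf 1_{i=j}\beta(x)$ and $\mathbf 1_{i=j}\beta(y)$, where $\beta$ is a trigonometric monomial.

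Let $\PP$ minimize $H$ among the incompressible labelled flows satisfying \eqref{eq.moments}. By (F3), in the case of $\MBro$, the law of $(i,X_t)$ under $\PP$ is $m_i\rho^i(t,\cdot)$, where the $\rho^i$ are the optimal densities. For the same reason, \eqref{eq.pressure} may be tested on labelled flows, with the cost $H$.

\begin{Lem}\label{lem.approx}
There are linear combinations $\eta_n$ of the $\theta_l$, and labelled flows $\PP_n$, with the following properties.
\begin{enumerate}
\item[(a)] The law $P_n$ of $X$ under $\PP_n$ solves the penalized problem of Section~\ref{sec.P} for $\bar\eta_n:=\log\sum_im_ie^{\eta_n(i,\cdot,\cdot)}$. If $Q_n$ is the associated flow, then $\PP_n\propto m_ie^{\eta_n(Z)}Q_n$.
\item[(b)] $H(\PP_n)\le H(\PP)$, and $\PP_n\to\PP$ in total variation.
\item[(c)] Every limit point in $\mathcal D'$ of the smooth pressures $p_n$ of $P_n$ is the pressure of the constrained problem.
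\end{enumerate}
\end{Lem}
\begin{proof}
Let $\PP_n$ minimize $H(\PP')+n\sum_{l\le n}(\E_{\PP'}\theta_l-\bar\theta_l)^2$ among incompressible labelled flows $\PP'$. By convexity, it also minimizes the linearized functional $H(\PP')-\E_{\PP'}\eta_n$, where
\[
\eta_n:=-2n\sum_{l\le n}(\E_{\PP_n}\theta_l-\bar\theta_l)\,\theta_l .
\]
By additivity of the entropy, $H(\PP')-\E_{\PP'}\eta_n\ge H(P')-\E_{P'}\bar\eta_n$, with equality exactly when the law of $i$ given $X$ is $m_ie^{\eta_n-\bar\eta_n}$. This gives (a).

Comparing with $\PP$, we see that the minimal value is at most $H(\PP)$. So the limit points of $(\PP_n)$ satisfy \eqref{eq.moments}. It follows that $\PP_n\to\PP$ narrowly and $H(\PP_n)\to H(\PP)$. With $\boldsymbol M_n:=(\PP_n+\PP)/2$, lower semi-continuity gives
\[
H(\PP_n|\boldsymbol M_n)+H(\PP|\boldsymbol M_n)=H(\PP_n)+H(\PP)-2H(\boldsymbol M_n)\to0,
\]
and (b) follows from Pinsker's inequality.

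Finally, let $\PP'$ satisfy \eqref{eq.moments} and have total density $1+\varphi$. Then $\E_{\PP'}\eta_n-\E_{\PP_n}\eta_n=2n\sum_{l\le n}(\E_{\PP_n}\theta_l-\bar\theta_l)^2\ge0$. So \eqref{eq.softpressure} yields $H(\PP')\ge H(\PP_n)+\cg p_n,\varphi\cd$, and (c) follows by letting $n\to\infty$.
\end{proof}

\section{Smoothness in the multiphasic model $\MBro$}\label{sec.M}
The functions $\eta_n$ are in general unbounded as $n\to\infty$, so the estimates of Section~\ref{sec.P} are lost. They are replaced by the following inequality, which involves no condition at times $0$ and $T$.

\subsection{A Harnack inequality between the phases}
\begin{Thm}\label{thm.harnack}
Let $p$ be smooth on $(0,T)\times\T^d$. Let $f_i,g_i$, $1\le i\le J$, be forward and backward solutions such that
\[
\sum_if_ig_i=1,\qquad m_i:=\int f_ig_i\ge m_*>0 .
\]
Then the oscillations of $\log(g_j/g_i)$ and $\log(f_j/f_i)$ on $[\eps,T-\eps]\times\T^d$ are bounded in terms of $d,T,m_*,\eps$ only.
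\end{Thm}
\begin{proof}
By time reversal, it suffices to treat the $g_j$. Note that $J\le1/m_*$. In this proof, ``locally bounded'' means bounded on each interval $[\eps,T-\eps]$ in terms of $d,T,m_*,\eps$ and of the exponent under consideration.

Let $\sigma_i:=f_ig_i\le1$, $\psi_i:=\log g_i$, $\theta_{ij}:=\psi_j-\psi_i$ and $\theta_i:=(\theta_{ij})_j\in\R^J$. Set $\Theta:=\theta_1$. For each $i$, $|\theta_i|$ is comparable to $|\Theta|$, and $|\nabla\theta_i|$ to $|\nabla\Theta|$. Subtracting the equations for $\psi_j$ and $\psi_i$ eliminates the pressure:
\begin{equation}\label{eq.diff}
\big(\partial_t+\nabla\psi_i\cdot\nabla+\tfrac12\Delta\big)\theta_{ij}=-\tfrac12|\nabla\theta_{ij}|^2 .
\end{equation}
With \eqref{eq.FP}, we deduce that for every smooth $B:\R^J\to\R$,
\begin{equation}\label{eq.B}
\frac{\mathrm d}{\mathrm dt}\int\sigma_iB(\theta_i)=-\frac12\int\sigma_i\Big(\sum_j\partial_jB(\theta_i)|\nabla\theta_{ij}|^2-\sum_{j,l}\partial_{jl}B(\theta_i)\nabla\theta_{ij}\cdot\nabla\theta_{il}\Big).
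\end{equation}

\step1{An $L^2$ bound}
Let $S(t):=-\sum_{i,j}m_i^{-1}\int\sigma_i\theta_{ij}$. By \eqref{eq.B} with $B$ linear, and since $\sum\sigma_i=1$, we have $S'\ge c\|\nabla\Theta\|_{L^2}^2$. On the other hand $\sum_{i,j}\theta_{ij}=0$, so by the Poincar\'e inequality
\[
|S|=\Big|\sum_{i,j}\int\Big(\frac{\sigma_i}{m_i}-1\Big)\theta_{ij}\Big|\le C\|\nabla\Theta\|_{L^2}.
\]
Thus $S^2\le CS'$. By Lemma~\ref{lem.elem}(a), $S$ is locally bounded, and hence so is $\iint|\nabla\Theta|^2$.

Multiplying $g_j$ by a constant and $f_j$ by its inverse, we assume that $\int\sigma_1\theta_{1j}=0$ at time $T/2$. By \eqref{eq.B}, these integrals are then locally bounded. So $\Theta$ is locally bounded in $L^2_{t,x}$.

\step2{Bounds in all $L^q$ spaces}
Write $\cg\theta\cd:=(1+|\theta|^2)^{1/2}$. For $q\ge2$, let
\[
B(\theta):=K\sum_j\theta_j\cg\theta_j\cd^{q-1}+\Big(\sum_j\theta_j\Big)\cg\theta\cd^{q-1}.
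\]
If $K=K(q,J)$ is large, then for every $j$,
\[
\partial_jB\ge K\cg\theta_j\cd^{q-1}+\cg\theta\cd^{q-1}-(q-1)\sqrt J\,|\theta_j|\cg\theta\cd^{q-2}\ge\tfrac12\cg\theta\cd^{q-1},
\]
as one sees by distinguishing whether $2(q-1)\sqrt J|\theta_j|\le\cg\theta\cd$ or not. Moreover $|B|\le C\cg\theta\cd^q$ and $|\mathrm D^2B|\le C\cg\theta\cd^{q-2}$. We sum \eqref{eq.B} over $i$ and use $\sum\sigma_i=1$:
\[
\frac{\mathrm d}{\mathrm dt}\sum_i\int\sigma_iB(\theta_i)\le-c\int\cg\Theta\cd^{q-1}|\nabla\Theta|^2+C\int|\nabla\Theta|^2 .
\]
Assume that $\Theta$ is locally bounded in $L^q_{t,x}$. Multiplying by a cut-off in time, we find that $\iint\cg\Theta\cd^{q-1}|\nabla\Theta|^2$ is locally bounded. By \eqref{eq.B} applied to $\cg\theta\cd^q$, the same is true of the total variation of $t\mapsto\sum_i\int\sigma_i\cg\theta_i\cd^q$. So $\cg\Theta\cd^{q/2}$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\Theta$ is locally bounded in $L^{q(1+2/d)}_{t,x}$. By induction,
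\begin{equation}\label{eq.Lq}
\Theta\ \text{ is locally bounded in }L^\infty_tL^q_x\text{ for every }q<\infty .
\end{equation}

\step3{Diffusions cannot stay concentrated}
Let $g:=\sum g_j$, which is again a backward solution, and set
\[
\psi:=\log g,\qquad L_j:=\psi-\psi_j\ge0,\qquad L:=\sum_jL_j,\qquad M(t):=\max_xL(t,x).
\]
We have $|\theta_{ij}|\le L\le C\cg\Theta\cd$. As in \eqref{eq.diff}, $(\partial_t+\nabla\psi\cdot\nabla+\frac12\Delta)L=\frac12\sum_j|\nabla L_j|^2$.

Fix $x\in\T^d$ and $\eps/2\le s<s'\le T-\eps/2$, and let $\tau:=s'-s$. For $t>s$, let $\sigma(t)$ be the density of the diffusion with drift $\nabla\psi$ started from $x$ at time $s$. Then
\begin{equation}\label{eq.submart}
L(s,x)\le\int\sigma(t)L(t)\quad\text{for }t>s,\qquad\int_s^{s'}\!\!\int\sigma\sum_j|\nabla L_j|^2\le2M(s').
\end{equation}
By \eqref{eq.FP} and incompressibility, the field $\bar u:=\sum\sigma_j\nabla\psi_j$ is divergence-free, and
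\begin{equation}\label{eq.key}
|\nabla\psi-\bar u|^2=\Big|\sum_j\sigma_j\nabla L_j\Big|^2\le\sum_j|\nabla L_j|^2 .
\end{equation}
Let $\mathsf H(t):=\int\sigma\log\sigma\ge0$ and $\mathsf I(t):=\int|\nabla\sigma|^2/\sigma$. Since $\int\nabla\sigma\cdot\bar u=0$,
\begin{equation}\label{eq.entropy}
\mathsf H'=-\frac12\mathsf I+\int\nabla\sigma\cdot(\nabla\psi-\bar u)\le-\frac14\mathsf I+\int\sigma\sum_j|\nabla L_j|^2 .
\end{equation}
Let $q'$ be the exponent conjugate to $2d$. The Gagliardo--Nirenberg inequality for $\sqrt\sigma$, and then Jensen's inequality, give
\begin{equation}\label{eq.GN}
\|\sigma\|_{L^{q'}}\le C(1+\mathsf I)^{1/4},\qquad\mathsf H\le2d\log\|\sigma\|_{L^{q'}}\le C(1+\sqrt{\mathsf I}).
\end{equation}
Set $Y(t):=\int_t^{s'}\mathsf I$. Integrating \eqref{eq.entropy} on $(t,s')$, and using \eqref{eq.submart} and \eqref{eq.GN}, we get
\[
Y(t)\le C\sqrt{-Y'(t)}+C\big(1+M(s')\big).
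\]
If $Y(s+\tau/2)\ge2C(1+M(s'))$, then $Y^2\le-4C^2Y'$ on $(s,s+\tau/2)$, because $Y$ is nonincreasing. This forces $Y(s+\tau/2)\le8C^2/\tau$. In both cases, there is $t\in(s+\tau/2,s')$ such that
\begin{equation}\label{eq.fisher}
1+\mathsf I(t)\le C\tau^{-2}\big(1+M(s')\big).
\end{equation}

\step4{Conclusion}
At this time $t$, we combine \eqref{eq.submart}, H\"older's inequality, \eqref{eq.Lq} with $q=2d$, \eqref{eq.GN} and \eqref{eq.fisher}:
\[
L(s,x)\le\|L(t)\|_{L^{2d}}\|\sigma(t)\|_{L^{q'}}\le C\tau^{-1/2}\big(1+M(s')\big)^{1/4}\le\frac12M(s')+\frac C{s'-s}.
\]
We take the maximum in $x$. By Lemma~\ref{lem.elem}(b), $M\le C$ on $[\eps,T-\eps]$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm.M}}
Take the approximations of Lemma~\ref{lem.approx}. By the choice of the functions $\theta_l$ in \eqref{eq.moments}, $e^{\eta_n(i,x,y)}$ is a product $\alpha_i(x)\beta_i(y)$ of smooth positive functions. By (S1), the law of $(i,X_t)$ under $\PP_n$ is $\sigma_i=f_ig_i$, where $f_i,g_i$ are forward and backward solutions for $p_n$ and $\sum\sigma_i=1$. The mass of $\sigma_i$ converges to $m_i$. So for $n$ large, Theorem~\ref{thm.harnack} applies with $m_*=\frac12\min m_i$.

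Set $h_j:=f_j/f_1$ and $k_j:=g_j/g_1$, normalized by $k_j(T/2,0)=1$. On $[\eps,T-\eps]\times\T^d$, $\log k_j$ is bounded and $\log h_j$ has bounded oscillation, uniformly in $n$. As $\sigma_j=\sigma_1h_jk_j$ and the masses are comparable, $\log h_j$ is bounded as well. So is $\log\sigma_1=-\log\cg h,k\cd$. Therefore
\[
\Big(\sigma_1,\ \tfrac12\nabla\log(g_1/f_1),\ h,\ k\Big)
\]
is a $\Lambda$-solution on $(\eps,T-\eps)$, with $\Lambda$ depending only on $d,T,\min m_i,\eps$.

Theorem~\ref{thm.system} gives interior bounds on all the derivatives of $\log\sigma_i$, $\nabla\log f_i$ and $\nabla\log g_i$, and hence of $p_n$. The fields $c_i:=\frac12\nabla\log(g_i/f_i)$ satisfy the continuity equation with $\sigma_i$. They also satisfy \eqref{eq.phase}, which is the gradient of the half-sum of the equations for $\log g_i$ and $\log f_i$. We pass to the limit in $C^\infty_{\rm loc}$ along a subsequence. By Lemma~\ref{lem.approx}, $\sigma_i$ converges to $m_i\rho^i$, and $p_n$ to the pressure. The limit of $c_i$ is a gradient solving the continuity equation for $\rho^i$. So it is the velocity of least kinetic energy for this density, namely $c^i$. \qed

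\section{The pressure in the standard problem $\Bro$}\label{sec.B}

\subsection{An estimate depending only on the entropy}
The next lemma is the noisy counterpart of the estimates of \cite{bre99,af08}. Its spatial part is a form of the convexity in time of the entropy \cite{lav,bm}. Thanks to Theorem~\ref{thm.P}, it can be proved by direct differentiation.

\begin{Lem}\label{lem.BV}
Let $P$ solve $\PBro$, with $H(P)\le H_0$. Then $\int_\eps^{T-\eps}\|\nabla p(t)\|_{L^1}^2\D t\le C(d,T,\eps,H_0)$.
\end{Lem}
\begin{proof}
Let $I:=(\eps/2,T-\eps/2)$, and let $\pi$ be the law under $P$ of the pair of positions at the two ends of $I$. By (S2), conditionally on this pair, $P$ is on $I$ a bridge for the smooth potential $p$. Its density is $\sigma=e^{\psi^++\psi^-}$, where $e^{\psi^-}$ and $e^{\psi^+}$ are forward and backward solutions given by the fundamental solution. They are smooth on $I\times\T^d$, locally uniformly with respect to the pair. Moreover $\int\sigma\D\pi=1$. We write $\av G:=\iint G\sigma\D x\D\pi$, $c:=\frac12\nabla(\psi^+-\psi^-)$, $l:=\log\sigma$, and
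\[
E:=\sum_\pm\av{|\nabla\psi^\pm|^2},\qquad D:=\sum_\pm\av{|\mathrm D^2\psi^\pm|^2},\qquad D_0:=\sum_\pm\av{|\partial_t\nabla\psi^\pm|^2}.
\]
Below, local bounds are meant on compact subsets of $I$, with constants that do not depend on $W$. The entropy of these bridges relative to the Brownian bridges is at most $H_0$ on average, and the drifts of the latter are locally bounded. So by (F1), $\int E\D t$ is locally bounded.

Let $\partial$ be $\partial_t$ or a spatial derivative. Then $(\pm\partial_t+\nabla\psi^\pm\cdot\nabla+\frac12\Delta)\partial\psi^\pm=-\partial p$. By \eqref{eq.FP},
\begin{equation}\label{eq.jacobi}
\frac{\mathrm d}{\mathrm dt}\av{(\partial\psi^+)^2-(\partial\psi^-)^2}=\sum_\pm\av{|\nabla\partial\psi^\pm|^2}-2\av{\partial p\,\partial l}.
\end{equation}
The last term vanishes, because $\int\partial\sigma\D\pi=0$. The differentiated quantity is $\iint\partial\sigma\,\partial(\psi^+-\psi^-)\D x\D\pi$.

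Summing over the spatial derivatives, we get $S'=D$ with $S=-2\av{\Div c}$. As $S^2\le CD$, Lemma~\ref{lem.elem}(a) shows that $\int D\D t$ is locally bounded. For $\partial=\partial_t$, the continuity equation gives $S_0'=D_0$ with $S_0=2\av{c\cdot\partial_tc}$, so that $|S_0|\le\sqrt{ED_0}$. Multiplying by the square of a cut-off $\zeta(t)$, we get $\int\zeta^2D_0\le4\int\zeta'^2E$.

Next, $E=\av{|\nabla l|^2}-2\av{\nabla\psi^+\cdot\nabla\psi^-}$. Integrating by parts, we find
\[
\frac{\mathrm d}{\mathrm dt}\av{|\nabla l|^2}=2\av{\mathrm D^2l:\nabla c},\qquad\frac{\mathrm d}{\mathrm dt}\av{\nabla\psi^+\cdot\nabla\psi^-}=2\av{c\cdot\nabla p}=0,
\]
since $\int\sigma c\D\pi$ is divergence-free. So $|E'|\le CD$, and $E$ is locally bounded.

Finally, for each bridge,
\[
-\nabla p=\partial_tc+\frac12\sum_\pm\mathrm D^2\psi^\pm\nabla\psi^\pm+\frac14\nabla\Delta l,\qquad
\sigma\nabla\Delta l=\nabla\Delta\sigma-\sigma\big(2\mathrm D^2l\,\nabla l+\Delta l\,\nabla l+|\nabla l|^2\nabla l\big).
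\]
We multiply the first identity by $\sigma$ and integrate with respect to $\pi$, which cancels $\nabla\Delta\sigma$. Also, $\av{|\nabla l|^4}=-\av{\Div(|\nabla l|^2\nabla l)}$, which implies $\av{|\nabla l|^4}\le CD$. Hence $\|\nabla p\|_{L^1}\le C\sqrt{D_0}+C\sqrt{ED}$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.B}}
Let $P_n,p_n$ be given by Lemma~\ref{lem.approx} with $J=1$. By Lemma~\ref{lem.BV}, $(p_n)$ is bounded in $L^2_{\rm loc}W^{1,1}$, and hence in $L^2_{\rm loc}L^r$ for some $r\in(1,\infty)$. By Lemma~\ref{lem.approx}(c), it converges weakly to the pressure $p$, which therefore belongs to $L^2_{\rm loc}BV$. Fix $0<s<t<T$, write $\bar R:=R_{[s,t]}$, and set
\[
\mathcal A_n:=\int_s^tp_n(\tau,X_\tau)\D\tau,\qquad\mathcal A:=\int_s^tp(\tau,X_\tau)\D\tau .
\]

\step1{$\mathcal A_n\to\mathcal A$ in $L^1(\bar R)$}
Since $\bar R$ is incompressible, mollifying $p_n$ and $p$ in space at scale $\delta$ changes these variables by at most $C\delta$ in $L^1(\bar R)$. After mollification, their values on a given path are the integrals of $p_n$ and $p$ against the same bounded function. So they converge boundedly, path by path.

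\step2{Positivity}
We use a competitor of the type introduced in \cite{aclz}. Draw $(X_0,X_T)$ according to $\gamma$ and, independently, $X_{[s,t]}$ according to $\bar R$. Fill in $[0,s]$ and $[t,T]$ with Brownian bridges. This flow has finite entropy. It is incompressible by translation invariance, since each bridge joins two independent uniform points. By (F4), it is absolutely continuous with respect to $P$. So the density $\mathsf D(x,\omega,y)$ of $(X_0,X_{[s,t]},X_T)$ under $P$, relative to $\Leb\otimes\bar R\otimes\Leb$, is positive for $\gamma$-almost all $(x,y)$ and $\bar R$-almost all $\omega$.

\step3{Factorization}
The corresponding densities $\mathsf D_n$ for $P_n$ converge to $\mathsf D$ in $L^1$. Along a subsequence, $\mathsf D_ne^{-\mathcal A_n}$ converges almost everywhere to $\mathsf De^{-\mathcal A}$. By (S2), the limit is a function $G(x,\omega_s,\omega_t,y)$. Integrating in $(x,y)$, we get (i).

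For $\gamma$-almost all $(x,y)$, the function $G(x,\cdot,\cdot,y)$ is positive and finite almost everywhere, and it is an almost everywhere limit of products. Omitting $x$ and $y$, it therefore satisfies $G(z_1,z_2)G(z_1',z_2')=G(z_1,z_2')G(z_1',z_2)$ almost everywhere. Fixing a generic $(z_1',z_2')$, we get (ii).

\step4{Minimality}
Let $\bar P$ be the restriction of $P^{x,y}$ to $[s,t]$, so that $\log(\D\bar P/\D\bar R)=U+\mathcal A$ with $U=a(X_s)+b(X_t)$. For $\gamma$-almost all $(x,y)$, $H(\bar P|\bar R)$ is finite \cite[Section 3]{bar20}, and $\E_{\bar P}\int_s^t|p|$ is finite by incompressibility of $P$. So $U\in L^1(\bar P)$.

Let $Q$ be a competitor. Since $H(Q|\bar R)<+\infty$ and $\E_{\bar R}e^{U+\mathcal A}=1$, the positive part of $U+\mathcal A$, and hence that of $U$, is $Q$-integrable. We conclude with a truncation which is classical in optimal transport. Let $U_N$ be obtained by truncating $a$ and $b$ at $\pm N$. Its positive and negative parts increase to those of $U$, and $\E_QU_N=\E_{\bar P}U_N$ because the marginals agree. So $\E_QU=\E_{\bar P}U$, and
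\[
H(Q|\bar R)-\E_Q\mathcal A=H(Q|\bar P)+\E_{\bar P}U .
\]
This is minimal if and only if $Q=\bar P$, which is (iii). \qed

\section{A remark on general couplings}\label{sec.open}
Theorem~\ref{thm.system} is insensitive to the number of phases, but Theorem~\ref{thm.harnack} is not. In particular, \eqref{eq.key} bounds the dissipation of the phases present at a given point by the sum of the dissipations of all the phases, and this is too costly for a continuum of them. This is why, for an arbitrary coupling, we obtain Theorem~\ref{thm.B} and not smoothness. To remove this restriction by the present method, it would suffice to find, along the approximation of Lemma~\ref{lem.approx}, a forward and a backward solution whose product is bounded above and below on compact intervals of time, uniformly in $n$. We leave this question open.

\end{document}
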